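\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,multicol,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\frechet}{Fr\'echet}
\newcommand{\dfd}{d_{dF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\head}[1]{\vspace{5pt}\noindent\textbf{#1}}

\title{A Shorter Walk for the Parallel Dog:\\ The Discrete \frechet\ Distance by Variable Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barenboim, Filtser, Filtser and Fischer recently gave parallel algorithms for the discrete \frechet\ distance: an exact one for general curves, and a $(1+\eps)$-approximation for $c$-packed curves. We give simpler proofs of both theorems from a single decision procedure. It writes the problem as a chain of monotone inequalities and repeatedly eliminates every second variable.

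For general curves with $n$ vertices we recover their bounds: $O(\log n/\sigma)$ rounds and $\tO(n^{2+\sigma})$ work on a PRAM, and $O(\log n/\rho^2)$ rounds and $O(n^{2+\rho})$ total space in MPC with local space $O(n^\rho)$. For $c$-packed curves the simpler proof gives more: $O(\log n)$ rounds and $\tO(cn)$ work on a PRAM, and $O(1/\rho)$ rounds in MPC if $c\le n^{\rho/2}$. Only one of the two curves has to be $c$-packed.
\end{abstract}

\begin{multicols}{2}
{\small\tableofcontents}
\end{multicols}

\section{Introduction}
Two frogs, joined by a leash, hop forward along the vertices of two polygonal curves. The \emph{discrete \frechet\ distance} (DFD) is the length of the shortest leash that lets both get from their first vertex to their last. Eiter and Mannila~\cite{EM94} introduced it as a companion to the continuous distance studied by Alt and Godau~\cite{AG95}, and computed it in $O(n^2)$ time. Only logarithmic factors have been gained since (see~\cite{CH26}), and a polynomial gain would refute the Orthogonal Vectors Hypothesis~\cite{Bri14}.

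Realistic inputs are easier. Driemel, Har-Peled and Wenk~\cite{DHW12} defined $c$-packed curves and approximated their distance within $1+\eps$ in near-linear time. Linear time, for constant $c$ and $\eps$, was reached in~\cite{BDHR26}. Van der Hoog, Rotenberg and Wong~\cite{HRW24} showed that for the DFD, near-linear time needs only one $c$-packed curve.

The parallel setting has received less attention. Alt and Godau noted that their divide-and-conquer method for closed curves can be parallelized. The first detailed treatment is by Barenboim, Filtser, Filtser and Fischer~\cite{BFFF26}, in the PRAM and the Massively Parallel Computation (MPC) models. They prove two theorems on computing the distance, one for general curves and one for $c$-packed curves, by different methods. We know of no other proofs of these theorems. Here we derive both from one elementary lemma about inequalities.

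\subsection{Results and technical ideas}
Table~\ref{tbl:results} compares the bounds. All our algorithms are deterministic.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llllll}
Model & Assumption & Approx. & Rounds & Work / total space & Reference\\ \hline
PRAM & None & Exact & $O(\log n/\sigma)$ & $\tO(n^{2+\sigma})$ & \cite{BFFF26}, Thm.~\ref{thm:exact}\\
MPC & None & Exact & $O(\log n/\rho^2)$ & $O(n^{2+\rho})$ & \cite{BFFF26}, Thm.~\ref{thm:exact}\\ \hline
PRAM & Both $c$-packed & $1+\eps$ & $O(\log n+1/\sigma^3)$ & $\tO(n^{1+\sigma})$ & \cite{BFFF26}\\
PRAM & One $c$-packed & $1+\eps$ & $O(\log n)$ & $\tO(cn)$ & Thm.~\ref{thm:packed}\\ \hline
MPC & Both $c$-packed & $1+\eps$ & $O(1/\rho^3)$ & $O(n^{1+\rho})$ & \cite{BFFF26}\\
MPC & One $c$-packed & $1+\eps$ & $O(1/\rho)$ & $O(n^{1+\rho})$ & Thm.~\ref{thm:packed}
\end{tabular}
\caption{Parallel algorithms for the DFD. Row three needs $\sigma=\Omega(\log c/\log n)$. The last two rows need $\log c/\log n$ to be small in terms of $\rho$.}
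\label{tbl:results}
\end{table}

To decide whether the DFD is at most $\delta$, the algorithm of~\cite{BFFF26} cuts the free-space matrix into strips and keeps four extreme reachability indices per row of each strip. It merges strips by an argument about crossing paths. We use paths only once, to write down a system of inequalities with one variable per column, in which neighboring variables bound each other from below. Any variable may then be given the least value that its neighbors allow, and substituting this value leaves a system of the same form (Lemma~\ref{lem:elim}). This substitution replaces the reachability data, the planarity argument and the case analysis of the merge.

\begin{restatable}{theorem}{thmExact}\label{thm:exact}
For every $0<\sigma\le1$, the DFD of two curves with at most $n$ vertices can be computed on a PRAM in $O(\log n/\sigma)$ rounds and $\tO(n^{2+\sigma})$ work. For every constant $\rho\in(0,1)$, it can be computed in MPC in $O(\log n/\rho^2)$ rounds and $O(n^{2+\rho})$ total space.
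\end{restatable}

This is Theorem~1.2 of~\cite{BFFF26}. Here $\sigma$ may depend on $n$, and constants $\sigma>1$ are covered by $\sigma=1$.

For $c$-packed curves, \cite{BFFF26} develop a second algorithm. It has a hierarchical simplification procedure, a proof that the simplified curves remain packed, a recursion over relevant submatrices, and an adaptive search in a set of candidate distances. We need none of these. Our decision procedure is already fast when each column has few free cells, and rounding arc lengths makes this so. Arc lengths also determine the distance up to a factor $8n$. That leaves $O(\log n)$ thresholds, which we test all at once.

\begin{restatable}{theorem}{thmPacked}\label{thm:packed}
Fix $\eps>0$, and consider two curves with at most $n$ vertices, at least one of which is $c$-packed. A $(1+\eps)$-approximation of their DFD can be computed on a PRAM in $O(\log n)$ rounds and $\tO(cn)$ work. For every constant $\rho\in(0,1)$ with $c\le n^{\rho/2}$, it can be computed in MPC in $O(1/\rho)$ rounds and $O(n^{1+\rho})$ total space.
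\end{restatable}

This implies Theorem~1.4 of~\cite{BFFF26}, since $cn\le n^{1+\sigma}$ whenever $\sigma\ge\log c/\log n$.\footnote{Their work bound is $\tO(n^{1+\sigma})$ in the abstract and the proof, and $O(n^{1+\sigma})$ in the theorem statement. For constant $\sigma\ge2\log c/\log n$ we obtain the latter as well. Their MPC proof assumes that $\log c/\log n$ is sufficiently small in terms of $\rho$, and $c\le n^{\rho/2}$ is our explicit form of this assumption.} It also answers, for the discrete distance, their open question about a single $c$-packed curve.

\begin{remark}
Several ingredients are borrowed. From~\cite{BFFF26} we keep the halving of the columns, the use of Lemma~\ref{lem:next}, and the multi-pivot search for the exact distance. Our inequalities are a special case of connected row-convex constraints, which are closed under composition~\cite{DBV99} and have been solved sequentially by variable elimination~\cite{ZM09}. Eliminating every second variable is the cyclic reduction used for tridiagonal systems~\cite{Hoc65}. Simplifying before deciding is due to~\cite{DHW12}. Doing so by arc length, and on one curve only, appears in~\cite{HRW24}, and arc-length bins appear in~\cite{CHUR26}. Lemma~\ref{lem:estimate} is a version of the arc-length estimate with which Huang, Wang and Zhang~\cite{HWZ26} start their sequential search. Our contribution is to treat the decision problem by elimination, and to show that this gives both theorems. We use no outside results other than sorting and prefix sums.
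\end{remark}

\section{Preliminaries}
Let $A=(a_1,\dots,a_{n_A})$ and $B=(b_1,\dots,b_{n_B})$ be curves in $\mathbb{R}^d$ with $n_A,n_B\le n$ and $n\ge2$. As in~\cite{BFFF26}, $d$ is a constant.\footnote{The constant hidden in Theorem~\ref{thm:packed} is exponential in $d$, whereas \cite{BFFF26} remark that theirs is linear.} The notation $\tO$ hides powers of $\log n$, and $[w]=\{1,\dots,w\}$.

A \emph{walk} is a sequence of index pairs from $(1,1)$ to $(n_A,n_B)$ in which each step adds $1$ to one or both indices. Its \emph{cost} is the largest $\|a_i-b_j\|$ over its pairs $(i,j)$. The DFD, written $\dfd(A,B)$ or $\Delta$, is the least cost of a walk. Repeating a vertex of a curve, or deleting such a repetition, does not change it.

\head{The decision version.} For a threshold $\delta$, the cell $(i,j)$ in column $i$ and row $j$ is \emph{free} if $\|a_i-b_j\|\le\delta$, and \emph{blocked} otherwise. So $\Delta\le\delta$ exactly when some walk visits only free cells.

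\subsection*{Models of computation}
\head{PRAM:} We use the common CRCW PRAM, which allows concurrent reads, and concurrent writes of equal values. The work is the total number of operations.

\head{MPC:} Each machine has $O(n^\rho)$ words of space. In one round it computes locally, and sends and receives $O(n^\rho)$ words. The total space is the sum over all machines.

In both models a word may hold a real number, with the usual arithmetic and square roots. We also take floors, but only for convenience (see Appendix~\ref{app:missing}).

\head{Useful procedures.} We cite the following standard fact.

\begin{lemma}[\cite{Col88,JaJ92,Goo99,GSZ11}]\label{lem:basic}
Let $n\le N\le n^{O(1)}$. Sorting $N$ items of $O(1)$ words, and computing their prefix sums under an associative operation, can be done deterministically in $O(\log n)$ rounds and $\tO(N)$ work on a PRAM, and in $O(1/\rho)$ rounds and $O(N)$ total space in MPC.
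\end{lemma}

The same bounds hold for compacting a list, and for a batch of lookups or successor queries in a table: sort the queries together with the table, and let prefix sums carry each entry to its queries. We call all of these \emph{basic operations}. One special case is faster on a PRAM. It is known~\cite{BV94}, and Appendix~\ref{app:missing} contains a short proof.

\begin{lemma}\label{lem:next}
Given $S\subseteq[w]$ as a bit array, a PRAM can compute $\min\{y\in S: y\ge z\}$ for all $z\in[w]$ in $O(1)$ rounds and $O(w\log^2(2w))$ work.
\end{lemma}

\section{Computing the discrete \frechet\ distance by elimination}

\subsection{The decision problem}

\begin{definition}
A \emph{chain} has variables $y_0,\dots,y_m$, where $y_i$ ranges over a finite \emph{domain} $S_i\subset\mathbb{Z}$. For each $i\in[m]$ it has a \emph{link}, which is a pair of constraints
\[ y_i\ge f_i(y_{i-1}),\qquad y_{i-1}\ge g_i(y_i). \]
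The maps $f_i$ and $g_i$ are nondecreasing, defined on $S_{i-1}$ and $S_i$ respectively, and take values in $\mathbb{Z}\cup\{\infty\}$. We set $f_i(\infty)=g_i(\infty)=\infty$.
\end{definition}

Given $\delta$, we form a chain with $m=n_A$. Let $S_0=\{0\}$, and let $S_i$ be the set of free rows of column $i$, except that in $S_m$ we discard all rows other than $n_B$. Let $f_i(y)=y$, and let $g_i(y)$ be the highest blocked row of column $i$ below $y$, or $0$ if there is none.

\begin{lemma}\label{lem:chain}
This chain has a solution if and only if $\Delta\le\delta$.
\end{lemma}
\begin{proof}
Link $i$ says that $y_{i-1}\le y_i$ and that the cells $(i,r)$ with $y_{i-1}<r\le y_i$ are free. Given a walk through free cells, let $y_i$ be the highest row that it visits in column $i$. The walk enters this column in row $y_{i-1}$ or $y_{i-1}+1$ and climbs to $y_i$, so link $i$ holds.

Conversely, given a solution, move from $(i-1,y_{i-1})$ to $(i,y_i)$ by a horizontal step if $y_i=y_{i-1}$, and otherwise by a diagonal step followed by a climb. Since $y_1>0$, the first step goes from $(0,0)$ to $(1,1)$. The rest is a walk through free cells.
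\end{proof}

Now take three consecutive variables $u,y,v$ of any chain. Let $S$ be the domain of $y$, and write the two links as
\begin{equation}\label{eq:old}
y\ge f(u),\qquad u\ge g(y),\qquad v\ge f'(y),\qquad y\ge g'(v).
\end{equation}
Let $\nxt(z)$ be the least element of $S\cup\{\infty\}$ that is at least $z$. Put $p=\nxt\circ f$ and $q=\nxt\circ g'$.

\begin{lemma}[Elimination]\label{lem:elim}
For given values of $u$ and $v$, some $y\in S$ satisfies \eqref{eq:old} if and only if
\begin{equation}\label{eq:new}
v\ge f'(p(u)),\qquad u\ge g(q(v)),\qquad u\ge g(p(u)),\qquad v\ge f'(q(v)).
\end{equation}
\end{lemma}
\begin{proof}
The least $y\in S\cup\{\infty\}$ that obeys its two lower bounds is $y^*=\max\{p(u),q(v)\}$. As $g$ and $f'$ are nondecreasing, a suitable $y\in S$ exists if and only if $u\ge g(y^*)$ and $v\ge f'(y^*)$; both fail if $y^*=\infty$. Nondecreasing maps commute with $\max$, so these two inequalities are \eqref{eq:new}.
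\end{proof}

The first two inequalities in \eqref{eq:new} form a link between $u$ and $v$. Each of the other two involves a single variable, so it only deletes values from a domain. Thus eliminating $y$ leaves a shorter chain, which is solvable exactly when the old one is. Non-adjacent variables share no constraint, so they can be eliminated simultaneously.

\begin{theorem}\label{thm:decision}
Suppose that the free cells are given as a list, with at most $w\le n$ in each column. A PRAM can decide whether $\Delta\le\delta$ in $O(\log n)$ rounds and $\tO(nw)$ work. In MPC, this takes $O(nw)$ total space and $O(\log n/\rho)$ rounds, or $O(1/\rho)$ rounds if $w=O(n^{\rho/2})$.
\end{theorem}
\begin{proof}
Sort the free cells by column and then by row. The value $g_i(y)$ is one less than the row where the vertical run of free cells containing $(i,y)$ begins, so prefix sums give the chain of Lemma~\ref{lem:chain}. By successor queries, round the values of $f_i$ up into $S_i\cup\{\infty\}$ and those of $g_i$ up into $S_{i-1}\cup\{\infty\}$. This preserves monotonicity and the solutions. Rename the elements of each domain by their ranks. Now each domain is a bit array of length $w$, and each map is a table of $w$ entries from $[w]\cup\{\infty\}$.

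In one iteration, eliminate all interior variables in odd positions. After $\lceil\log_2 n\rceil$ iterations only the two end variables remain. Each has at most one value, and we check their link directly. By \eqref{eq:new}, an iteration consists of tabulating $\nxt$ and making $O(1)$ lookups per table entry. On a PRAM this takes $O(1)$ rounds and $\tO(nw)$ work, by Lemma~\ref{lem:next}. In MPC it takes $O(1)$ basic operations on $O(nw)$ items.

If $w=O(n^{\rho/2})$, one machine can hold $\lceil n^{\rho/2}\rceil$ consecutive links, reduce them locally to one link, and send that link on in one round. Each link carries its own copies of its two domains, and the two copies of a domain are intersected just before its variable is eliminated. Each round divides the number of links by $\lceil n^{\rho/2}\rceil$, so $O(1/\rho)$ rounds suffice.
\end{proof}

\subsection{Optimization}

\thmExact*
\begin{proof}
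Sort the at most $n^2$ distances $\|a_i-b_j\|$, one of which is $\Delta$. Let $k=\lceil n^\sigma\rceil\ge2$, with $\sigma=\rho$ in MPC. Cut the list into at most $k$ nearly equal parts. In parallel for each part, let $\delta$ be its last value, list the free cells by testing all pairs, and apply Theorem~\ref{thm:decision} with $w=n$. The first part with $\Delta\le\delta$ contains $\Delta$, and we repeat on that part.

One value is left after at most $\lceil\log_k n^2\rceil=O(\min\{1/\sigma,\log n\})$ phases. A phase takes $O(\log n)$ rounds and $\tO(kn^2)$ work on a PRAM, and $O(\log n/\rho)$ rounds and $O(kn^2)$ total space in MPC.
\end{proof}

\section{Simplifying a curve by arc length}
A curve is \emph{$c$-packed} if its length inside every ball of radius $r$ is at most $cr$. We may assume $c\ge1$. Let $s_i$ be the length of $A$ from $a_1$ to $a_i$, and let $t_j$ be the length of $B$ from $b_1$ to $b_j$. These are prefix sums.

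For $\mu>0$, put $b_j$ in bin $\lfloor t_j/\mu\rfloor$. The curve $B^\mu$ consists of the first vertex of every nonempty bin, in order. It is computed by $O(1)$ basic operations.

\begin{lemma}\label{lem:simp}
(a) $|\dfd(A,B^\mu)-\Delta|\le\mu$. (b) If $B$ is $c$-packed, then a ball of radius $r$ contains at most $2+2c(1+r/\mu)$ vertices of $B^\mu$.
\end{lemma}
\begin{proof}
(a) Move every vertex of $B$ to the first vertex of its bin. The cost of each walk changes by at most $\mu$, and the resulting curve is $B^\mu$ with repetitions.

(b) Let $v_1,\dots,v_k$ be the vertices of $B^\mu$ in the ball, in order. Their bins are distinct, so $v_{h+2}$ comes more than $\mu$ after $v_h$ along $B$. Hence the arcs of $B$ of length $\mu$ that start at $v_h$, for odd $h\le k-2$, do not overlap. They lie in the concentric ball of radius $r+\mu$, so $(k-2)\mu/2\le c(r+\mu)$.
\end{proof}

\section{Realistic curves}
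From now on $B$ is $c$-packed and $A$ is arbitrary. Assume $\eps\le1$, and put $\gamma=\eps/5$.

\subsection{The decision problem}
Call a threshold $\delta>0$ \emph{accepted} if $\dfd(A,B^{\gamma\delta})\le\delta$. By Lemma~\ref{lem:simp}(a),
\begin{equation}\label{eq:accept}
\Delta\le(1-\gamma)\delta\quad\Longrightarrow\quad\delta\text{ is accepted}\quad\Longrightarrow\quad\Delta\le(1+\gamma)\delta.
\end{equation}

\begin{lemma}\label{lem:test}
A PRAM can test whether $\delta$ is accepted in $O(\log n)$ rounds and $\tO(cn)$ work. If $c\le n^{\rho/2}$, the test takes $O(1/\rho)$ rounds and $O(cn)$ total space in MPC.
\end{lemma}
\begin{proof}
Divide $\mathbb{R}^d$ into grid cubes of side $\delta$, and sort the vertices of $B^{\gamma\delta}$ by cube. By Lemma~\ref{lem:simp}(b), a cube holds $O(c)$ of them. Every vertex within distance $\delta$ of $a_i$ lies in the cube of $a_i$ or in one of the $3^d-1$ adjacent cubes. Each $a_i$ locates these cubes by successor queries and looks up their $O(c)$ vertices. This lists the free cells of $A$ and $B^{\gamma\delta}$ with $O(1)$ basic operations on $O(cn)$ items. Now apply Theorem~\ref{thm:decision} with $w=O(c)$.
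\end{proof}

\subsection{Optimization}
It remains to locate $\Delta$ roughly. This step works for all curves.

\begin{lemma}\label{lem:estimate}
A number $U$ with $\Delta\le U\le8n\Delta$ can be computed by $O(1)$ basic operations on $O(n)$ items.
\end{lemma}
\begin{proof}
Delete consecutive repetitions, so that $s_i$ and $t_j$ are strictly increasing. Let each $i$ choose a $j$ that minimizes $|s_i-t_j|$, and let each $j$ choose an $i$ in the same way. These choices are predecessor and successor queries. Let $U$ be the largest $\|a_i-b_j\|$ over the chosen pairs.

\emph{Proof that $\Delta\le U$.} Suppose that $(i,j)$ and $(i',j')$ are chosen, with $i<i'$ and $j>j'$. Put $\alpha=s_{i'}-s_i>0$ and $\beta=t_j-t_{j'}>0$. If $i$ chose $j$ rather than $j'$, then $t_j-s_i\le\beta/2$. If $j$ chose $i$ rather than $i'$, then $t_j-s_i\le\alpha/2$. So $t_j-s_i\le\max\{\alpha,\beta\}/2$, and by symmetry $s_{i'}-t_{j'}\le\max\{\alpha,\beta\}/2$. Adding gives $\alpha+\beta\le\max\{\alpha,\beta\}$, which is false. Hence the chosen pairs can be ordered so that neither index decreases. They skip no $i$ and no $j$, so they form a walk of cost $U$.

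\emph{Proof that $U\le8n\Delta$.} In a step of an optimal walk, the distances moved on $A$ and on $B$ differ by at most $2\Delta$, by the triangle inequality. There are at most $2n-2$ steps, so $|s_i-t_j|\le(4n-4)\Delta$ for all pairs of this walk. Suppose that $i$ chose $j$, and let $(i,j^*)$ be a pair of the optimal walk. Then
\[ \|b_j-b_{j^*}\|\le|t_j-t_{j^*}|\le2|s_i-t_{j^*}|\le(8n-8)\Delta, \]
and so $\|a_i-b_j\|\le8n\Delta$. The case where $j$ chose $i$ is symmetric.
\end{proof}

\thmPacked*
\begin{proof}
Compute $U$, and return $0$ if $U=0$. Otherwise test, all in parallel, the $O(\log n)$ thresholds
\[ \delta_h=(1+\gamma)^h\,\frac{U}{8n},\qquad 0\le h\le\lceil\log_{1+\gamma}(16n)\rceil. \]
Return $(1+\gamma)\delta$, where $\delta$ is the smallest accepted threshold.

The first threshold is at most $\Delta$, and the last is at least $2U\ge\Delta/(1-\gamma)$. So some threshold lies between $\Delta/(1-\gamma)$ and $(1+\gamma)\Delta/(1-\gamma)$. By \eqref{eq:accept} this threshold is accepted, and
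\[ \Delta\le(1+\gamma)\delta\le\frac{(1+\gamma)^2}{1-\gamma}\,\Delta\le(1+5\gamma)\Delta=(1+\eps)\Delta. \]
The rounds and work follow from Lemmas~\ref{lem:test} and~\ref{lem:estimate}. The total space in MPC is $O(cn\log n)$, which is $O(n^{1+\rho})$.
\end{proof}

\section*{Conclusion}
One elimination rule gives both the exact algorithm and the approximation algorithm. The two differ in the sizes of the domains and in how the thresholds are chosen. The approximation avoids the relaxed simplification theorem of~\cite{BFFF26}, which we do not reprove; our $B^\mu$ may have short edges.

Their question whether general curves admit $O(1)$ MPC rounds remains open. By Theorem~\ref{thm:decision} and the search in Theorem~\ref{thm:exact}, it would suffice to solve chains with domains of size $n$ in $O(1)$ rounds.

\appendix
\section{Preliminaries -- missing proofs}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:next}]
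Pad $w$ to a power of two. By concurrent writes, mark every dyadic interval that meets $S$. Any interval splits into $O(\log w)$ dyadic ones, so we can test whether it meets $S$ in $O(1)$ rounds and $O(\log w)$ work. For each dyadic interval $I$ and each $y\in I\cap S$, test the part of $I$ before $y$. This identifies $\min(I\cap S)$. Finally, for each $z$, split $[z,w]$ into dyadic intervals, find the leftmost marked one by comparing all pairs, and return its minimum, or $\infty$ if none is marked. (The splittings depend only on $w$, and are tabulated once at the start of the algorithm, in $O(\log w)$ rounds.)
\end{proof}

\head{Avoiding the floor function.} We take floors $\lfloor z/\mu\rfloor$ only for lists of $O(n)$ numbers $z$: the arc lengths $t_j$, or one coordinate of all the vertices (with $\mu=\delta$). Sort such a list, shorten every gap longer than $2\mu$ to $2\mu$, and translate the minimum to $0$. Differences below $2\mu$ are unchanged, and all others remain at least $2\mu$. So if bins and cubes are defined from the new values, the proofs of Lemmas~\ref{lem:simp} and~\ref{lem:test} still apply. Now $z/\mu=O(n)$, and each floor is a predecessor query in a list of $O(n)$ integers.

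\end{document}
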